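\documentclass[review]{elsarticle}

\usepackage{hyperref}
\usepackage{times}
\usepackage{amsmath,amssymb}

\def\rd{{\rm d}}
\def\vx{{\bf x}}
\def\E{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\begin{frontmatter}

\title{Cyclic Divergence in the Space of Probability Measures
and Sharp Carnot Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cyclic sum of relative entropies extends the entropy divergence of Hong, Qian and Thompson from two probability measures to $N$. On a space of half-paths, this cyclic divergence is shown to equal the entropy production $\Sigma$ per cycle of a Markov machine driven through $N$ constant or time-symmetric strokes of arbitrary durations. From it we determine, as a finite-dimensional minimization, the least $\Sigma$ compatible with a current of precision $R$, the ratio of squared mean to variance per cycle. The Massieu-Planck and Carnot inequalities thereby acquire optimal remainders. For time-symmetric driving the result has a closed form and implies $R\le e^{\Sigma/2}-1$, which halves the exponent in the best earlier uncertainty relation. For $N\ge3$ the driving need not be time-symmetric. We prove that $\Sigma\ge 2\pi^2NR/[(N+4)^2(N+R)]$, with optimal constant $2\pi^2$, and that the greatest precision grows with $\Sigma/N$ as a tower of $N-1$ exponentials.
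\end{abstract}

\end{frontmatter}

\section{Introduction}

An engine can be judged by how much work it delivers on average, or by how reliably it delivers it. Carnot's inequality answers only the first question. For a small engine the work is a random variable, and the second question is just as natural. Both can be posed in the {\em space of probability measures}, where a cycle is a closed sequence of measures. If these measures are close to each other, little entropy is produced, but the output is then hard to tell from noise.

Hong, Qian and Thompson \cite{hqt} treated a cycle between two canonical distributions in this setting. From the non-negativity of their {\em entropy divergence}, a symmetrized relative entropy, they obtained an inequality of Massieu-Planck type. From that of a {\em heat divergence} they obtained a generalized Carnot inequality. These results assume complete relaxation and give no positive lower bound on the loss. We ask for the best such bound in terms of the precision $R$ of the output, with any number of strokes and any degree of relaxation.

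For steady states the answer is the thermodynamic uncertainty relation $\Sigma\ge2R$ \cite{bs15,gingrich}, which Pietzonka and Seifert turned into a bound on efficiency \cite{ps18}. For {\em time-symmetric} periodic driving, Proesmans and Van den Broeck found $R\le(e^{\Sigma}-1)/2$ \cite{pvdb}. The strongest form known to us behaves as $e^{\Sigma}/4$ for large $\Sigma$. It follows from the optimal consequence of the fluctuation theorem \cite{timpanaro,fed} and the periodic uncertainty relation of Falasco, Esposito and Delvenne \cite{fed}.

For {\em time-asymmetric} driving, a case raised as a question in \cite{pvdb}, there is no relation between $\Sigma$ and $R$ alone. Barato and Seifert constructed clocks that become both precise and cheap as the number of protocol steps grows \cite{bs16}, and Ding, Huang and Xing reached unlimited precision at bounded cost with a quasi-static step \cite{dhx}. The general relations therefore use further information about the system: an auxiliary rate in place of the entropy production \cite{bcfg}, statistics under the reversed protocol \cite{ph19}, or a response function \cite{ks19,vu26}. A recent refinement of Carnot's bound similarly uses correlations between the state and the Hamiltonian \cite{gdg}. We show that one integer read from the protocol, the number $N$ of its strokes, suffices, and we find the optimal relation for every $N$.

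In Sec.~\ref{sec:2}, the entropy production of a finite-time cycle is represented as a {\em cyclic divergence} of $N$ measures, and the precision is bounded through their harmonic mean. This gives the main result, $\Sigma\ge\Sigma_N(R)$ in Eq.~\ref{main}.

In Sec.~\ref{sec:3}, cycles of canonical distributions show that $\Sigma_N$ cannot be improved. We then treat time-symmetric driving and derive the sharp Massieu-Planck and Carnot inequalities.

Sec.~\ref{sec:4} studies the function $\Sigma_N$ for many strokes and for high precision. It depends only on the definitions in Sec.~\ref{sec:2.4} and can be read before Sec.~\ref{sec:3}. The scope of the results is discussed in Sec.~\ref{sec:5}.

\section{Entropy production, cyclic divergence, and a fundamental inequality of precision}
\label{sec:2}

We write $H[\mu\|\mu']$ for relative entropy and $\mu(g)$ for $\int g\,\rd\mu$, and we set $k_B=1$. All spaces are standard Borel, and stroke indices are taken modulo $N$.

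\subsection{Strokes, cycles, and currents}

Consider a Markov jump process or an overdamped diffusion on $\Omega$ that obeys local detailed balance, with states that are even under time reversal. Several reservoirs and nonconservative forces are allowed. A {\em stroke} is a time interval $[0,\tau]$ on which all control parameters have the same values at times $s$ and $\tau-s$. Any interval of constant driving is a stroke. A {\em cycle} consists of $N\ge2$ strokes, and the parameters may jump from one stroke to the next. The system is in a periodic steady state, with distribution $\rho_k$ after stroke $k$ and $\rho_0=\rho_N$.

{\bf\em Half-paths.}
Cut the path $\vx(s)$ of stroke $k$ at its midpoint, and read both halves from the outside inward:
\[
 \gamma=\big(\vx(s)\big)_{0\le s\le\tau/2},\qquad
 \gamma'=\big(\vx(\tau-s)\big)_{0\le s\le\tau/2}.
\]
Jumps carry labels for the reservoirs that cause them. Both halves lie in one space $\Gamma_k$. A half-path has an outer end $x(\gamma)$ and an inner end $z(\gamma)$, and $z(\gamma)=z(\gamma')$. Let $A_k(x,\cdot)$ be the law of $\gamma$ given the initial state $x$, and $B_k(z,\cdot)$ the law of $\gamma'$ given the midpoint $z$. By the Markov property, a stroke started from $\rho$ has the path measure
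\begin{equation}
 \mathbb{P}_k^{\rho}(\rd\gamma,\rd\gamma')
 =(\rho A_k)(\rd\gamma)\,B_k\big(z(\gamma),\rd\gamma'\big).
\label{path}
\end{equation}
Time reversal $\Theta$ exchanges $\gamma$ and $\gamma'$. Since the protocol of a stroke is its own reversal, the standard expression for the mean entropy production \cite{seifert} reads
\begin{equation}
 \sigma_k=H\big[\mathbb{P}_k^{\rho_{k-1}}\big\|\Theta\mathbb{P}_k^{\rho_k}\big],
 \qquad \Sigma=\sum_{k=1}^N\sigma_k .
\label{ep}
\end{equation}
The switches between strokes leave the state unchanged and produce no entropy. Eqs.~\ref{path} and \ref{ep} are all that we use about the dynamics. We assume $\Sigma<\infty$, since otherwise there is nothing to prove.

{\bf\em Currents and their precision.}
Let $X_t$ be the state after $t$ strokes, and $\gamma_t,\gamma_t'$ the halves of the $t$th stroke. A {\em current} over $n$ cycles is
\begin{equation}
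 J_n=\sum_{t=1}^{nN}\Big[w_{t-1}(X_{t-1})+j_t(\gamma_t)-j_t(\gamma'_t)\Big],
 \qquad \sum_{k=1}^N w_k\equiv0,
\label{current}
\end{equation}
in which the $w_k$ are functions on $\Omega$, the $j_k$ are functions on $\Gamma_k$, and each term is square integrable. The $j$ terms cover heat, displacement, net numbers of jumps, and work done during a stroke. The $w$ terms cover the work $U_k-U_{k+1}$ delivered when the energy function is switched from $U_k$ to $U_{k+1}$. For $\E[J_n]\ne0$, the {\em precision per cycle} is
\begin{equation}
 R\triangleq\frac{\E[J_n]^2}{n'\,\Var[J_n]},\qquad
 n'=\begin{cases} n & \text{if } j_N\equiv0,\\ n+1 & \text{otherwise.}\end{cases}
\label{precision}
\end{equation}
The first case includes the switching work of any piecewise constant protocol. The distinction disappears as $n\to\infty$.

\subsection{Entropy production as a cyclic divergence}
\label{sec:2.2}

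We define the {\em cyclic divergence} of $N$ probability measures by
\begin{equation}
 \mathcal{D}(\mu_1,\dots,\mu_N)\triangleq\sum_{k=1}^N H[\mu_{k-1}\|\mu_k].
\end{equation}
For $N=2$ it is the entropy divergence $d^2(\mu_1,\mu_2)$ of \cite{hqt}. If every stroke relaxes completely to an equilibrium, then $\Sigma=\mathcal{D}(\rho_1,\dots,\rho_N)$. This fails for general strokes, but it can be restored on a larger space. The construction is related in spirit to Rota's representation of products of Markov operators by conditional expectations \cite{rota}.

Let $\kappa_k$ be the law of the second half $\gamma'$ of stroke $k$. It has the same $z$-marginal as $\rho_{k-1}A_k$, its conditional law given $z$ is $B_k(z,\cdot)$, and its $x$-marginal is $\rho_k$. Under the two measures in (\ref{ep}), the laws of $\gamma'$ are $\kappa_k$ and $\rho_kA_k$. The conditional laws of $\gamma$ given $\gamma'$ are $(\rho_{k-1}A_k)(\cdot|z)$ and $\kappa_k(\cdot|z)$. The chain rule for relative entropy therefore gives
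\begin{equation}
 \sigma_k=H[\kappa_k\|\rho_kA_k]+H[\rho_{k-1}A_k\|\kappa_k].
\label{split}
\end{equation}

{\bf\em The enlarged space.}
Let $\Xi$ be the set of $\xi=(\xi^1,\dots,\xi^N)\in\Gamma_1\times\dots\times\Gamma_N$ whose components share one outer end $x(\xi)$. Define a measure $\mu_k$ on $\Xi$ as follows: draw $\xi^k$ from $\kappa_k$, and then draw the components $\xi^i$, $i\ne k$, independently from $A_i(x(\xi^k),\cdot)$. Define a Markov kernel $P_k$ on $\Xi$ as follows: retain only $z=z(\xi^k)$, draw a new $\xi^k$ from $B_k(z,\cdot)$, and then draw the other components as for $\mu_k$. By construction,
\begin{equation}
 P_kg=\E^{\mu_k}\big[g\,\big|\,z(\xi^k)\big],
\label{projection}
\end{equation}
and a step with $P_k$ does not change $z(\xi^k)$.

Since $N\ge2$, the component $\xi^k$ has law $\rho_{k-1}A_k$ under $\mu_{k-1}$. Its inner end is thus distributed as under $\kappa_k$, so that
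\begin{equation}
 \mu_{k-1}P_k=\mu_k .
\label{propagate}
\end{equation}
Let $\xi_0,\xi_1,\dots$ be the Markov chain with initial law $\mu_0=\mu_N$ and kernels $P_1,P_2,\dots$. Given everything generated for the earlier strokes, $\xi_{t-1}^t$ is drawn from $A_t(x(\xi_{t-1}),\cdot)$, and then $\xi_t^t$ from $B_t(z(\xi^t_{t-1}),\cdot)$. Hence
\begin{equation}
 X_t=x(\xi_t),\qquad \gamma_t=\xi^t_{t-1},\qquad \gamma'_t=\xi^t_t
\label{realize}
\end{equation}
have the joint law of the physical process.

Now apply the chain rule to $\mu_{k-1}$ and $\mu_k$, starting with $\xi^k$. Its two laws are $\rho_{k-1}A_k$ and $\kappa_k$. Given $\xi^k$, the other components are independent under both measures. Only $\xi^{k-1}$ has different conditional laws, namely $\kappa_{k-1}(\cdot|x)$ and $A_{k-1}(x,\cdot)$. Therefore
\[
 H[\mu_{k-1}\|\mu_k]=H[\rho_{k-1}A_k\|\kappa_k]+H[\kappa_{k-1}\|\rho_{k-1}A_{k-1}].
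\]
Summing over $k$ and comparing with (\ref{split}), we obtain the exact representation
\begin{equation}
 \Sigma=\mathcal{D}(\mu_1,\dots,\mu_N).
\label{representation}
\end{equation}
In particular $\mu_{k-1}\ll\mu_k$ for every $k$, so the $N$ measures are mutually absolutely continuous.

\subsection{Harmonic mean of measures and precision}

Let $\bar\mu=N^{-1}\sum_k\mu_k$ and $f_k=\rd\mu_k/\rd\bar\mu>0$. We introduce the {\em harmonic mean measure} $\nu$, its total mass $h$, and its Radon-Nikodym derivatives:
\begin{equation}
 \frac{\rd\nu}{\rd\bar\mu}=\frac{N}{\sum_kf_k^{-1}},\qquad
 h=\nu(\Xi)\in(0,1],\qquad \phi_k=\frac{\rd\nu}{\rd\mu_k}.
\label{harmonic}
\end{equation}
The $\phi_k$ are positive and $\sum_k\phi_k=N$. Hence $\mu_k(\phi_k)=h$ and $\sum_k\mu_k(\phi_k^2)=\nu(\sum_k\phi_k)=Nh$, which gives
\begin{equation}
 \sum_{k=1}^N\Var^{\mu_k}[\phi_k]=Nh(1-h).
\label{varsum}
\end{equation}
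The harmonic mean of two measures, a path measure and its reversal, appears in \cite{pvdb}. The test martingale below adapts the one used for whole periods in \cite{fed}.

Put
\begin{equation}
 Y_0=\phi_0(\xi_0)-h,\qquad
 Y_t=Y_{t-1}+\phi_t(\xi_t)-(P_t\phi_t)(\xi_{t-1}).
\end{equation}
This is a martingale of mean zero, and each $Y_t$ is bounded. Step $t$ preserves $z(\xi^t)$, so $(P_t\phi_t)(\xi_{t-1})=(P_t\phi_t)(\xi_t)$. By (\ref{projection}), the $t$th increment then has mean square at most $\Var^{\mu_t}[\phi_t]$. We claim that for every $g\in L^1(\mu_t)$,
\begin{equation}
 \E\big[Y_t\,g(\xi_t)\big]=\nu(g)-h\mu_t(g).
\label{cov}
\end{equation}
For $t=0$ this is the definition of $\phi_0$. If it holds at $t-1$, we apply it to $P_tg$ and use (\ref{propagate}):
\[
 \E\big[Y_t\,g(\xi_t)\big]
 =\big\{\nu(P_tg)-h\mu_t(g)\big\}+\nu(g)-\mu_t\big(g\,P_t\phi_t\big).
\]
A conditional expectation is symmetric, so $\mu_t(gP_t\phi_t)=\mu_t(\phi_tP_tg)=\nu(P_tg)$. This proves (\ref{cov}).

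Substituting (\ref{realize}) into (\ref{current}) and collecting terms, we have
\begin{equation}
 J_n=\sum_{t=0}^{L}g_t(\xi_t),\qquad \sum_{t=0}^Lg_t\equiv0,
\end{equation}
with $L=nN-1$ if $j_N\equiv0$ and $L=nN$ otherwise. The second identity holds because (\ref{current}) vanishes when all the $\xi_t$ are set equal. The martingale property and (\ref{cov}) now give
\[
 \E[Y_LJ_n]=\sum_{t=0}^L\big\{\nu(g_t)-h\mu_t(g_t)\big\}=-h\,\E[J_n].
\]
Since $L+1\le n'N$, Eq.~\ref{varsum} gives $\E[Y_L^2]\le n'Nh(1-h)$. By the Cauchy-Schwarz inequality,
\begin{equation}
 R\le\frac{N(1-h)}{h},\qquad\text{that is,}\qquad 1-h\ge\frac{R}{N+R}.
\label{Rbound}
\end{equation}

\subsection{Fundamental inequality of precision}
\label{sec:2.4}

For a vector $p$ with $N$ positive entries, let
\begin{equation}
 D(p)=\sum_{k=1}^Np_{k-1}\ln\frac{p_{k-1}}{p_k},\qquad
 \delta(p)=\sum_{k=1}^Np_k-\frac{N^2}{\sum_{k}p_k^{-1}}.
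\end{equation}
Both are non-negative and homogeneous of degree one. On probability vectors, $\delta$ has range $[0,1)$. For $0\le r<1$, define
\begin{equation}
 \Phi_N(r)\triangleq\inf\Big\{\sum_i\theta_iD(p^i):\ \sum_i\theta_i\,\delta(p^i)=r\Big\},
\label{Phi}
\end{equation}
over finitely many positive probability vectors $p^i$ with weights $\theta_i>0$, $\sum_i\theta_i=1$. Thus $\Phi_N$ is the convex envelope of the least value of $D$ at given $\delta$. It is non-negative with $\Phi_N(0)=0$, and so it is continuous and nondecreasing.

At each point of $\Xi$, take the probability vector $p=(f_1,\dots,f_N)/N$. Eqs.~\ref{representation} and \ref{harmonic} become
\[
 \Sigma=N\int_\Xi D(p)\,\rd\bar\mu,\qquad 1-h=\int_\Xi\delta(p)\,\rd\bar\mu .
\]
Since $D\ge\Phi_N(\delta)$, Jensen's inequality gives $\Sigma\ge N\Phi_N(1-h)$. Together with (\ref{Rbound}), this proves our main result: {\em For every cycle of $N$ strokes, every current, and every number $n\ge1$ of cycles,}
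\begin{equation}
 \boxed{\ \Sigma\ \ge\ \Sigma_N(R)\triangleq N\,\Phi_N\!\left(\frac{R}{N+R}\right).\ }
\label{main}
\end{equation}
By continuity it also holds for the long-time precision. The function $\Sigma_N$ does not depend on the state space, the rates, the temperatures, or the durations of the strokes.

\section{Canonical distributions and heat engines}
\label{sec:3}

\subsection{Complete relaxation and the optimality of Eq.~\ref{main}}
\label{sec:3.1}

Suppose, as in \cite{hqt}, that stroke $k$ relaxes completely to a canonical distribution $\rho_k$. This has the form (\ref{path}) with half-paths $(x,z)$, where $A_k$ draws $z$ from $\rho_k$ and $B_k$ draws $x$ from $\rho_k$. The $X_t$ are independent and $\Sigma=\mathcal{D}(\rho_1,\dots,\rho_N)$. On a finite $\Omega$ such a cycle is a limit of finite-time jump processes: use the rate $\rho_k(y)$ for $x\to y$ in stroke $k$, and let the durations grow. Both $\Sigma$ and the joint law of the $X_t$ converge.

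Take any mixture admitted in (\ref{Phi}), with $0<r<1$. On the states $(i,l)$, $l\in\mathbb{Z}_N$, put
\begin{equation}
 \rho_k(i,l)=\theta_i\,p^i_{k+l},\qquad w_k=1-\phi_k,\qquad j_k=0,
\label{extremal}
\end{equation}
where $\phi_k$ and $h$ are formed from $\rho_1,\dots,\rho_N$ as in (\ref{harmonic}). Then $\sum_kw_k\equiv0$ and $h=1-r$. The current has mean $Nr$ per cycle and, by (\ref{varsum}), variance $Nr(1-r)$ per cycle. Hence
\begin{equation}
 \frac{R}{N+R}=r,\qquad \Sigma=N\sum_i\theta_iD(p^i).
\end{equation}
Taking the infimum over mixtures, we conclude that {\em for every $N\ge2$ and $R>0$, $\Sigma_N(R)$ is exactly the infimum of the entropy production of $N$-stroke cycles that carry a current of precision $R$.}

For a single $i$, the distributions in (\ref{extremal}) describe an energy profile rotating on a ring. This is the design of the clock of Barato and Seifert \cite{bs16}, who optimized the profile numerically for randomly timed switches. Eq.~\ref{main} shows that, with deterministic switches, no network and no choice of time scales does better than mixtures of such rings.

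\subsection{Time-symmetric driving}

For $N=2$ and $p=(1+s,1-s)/2$, one has $\delta=s^2$ and $D=2s\artanh s$. The latter is a power series in $s^2$ with positive coefficients, hence convex in $s^2$. Therefore
\begin{equation}
 \Sigma_2(R)=4s\artanh s,\qquad s=\sqrt{\frac{R}{2+R}}.
\label{two}
\end{equation}

One period of any time-symmetric protocol, started at a center of symmetry, is a single stroke. We append a second stroke of zero duration, with $j_2=0$. Then $\Sigma\ge\Sigma_2(R)$ holds for all time-symmetric driving, with $n'=n$. Since $\ln(1+R)=2\artanh s^2\le2s\artanh s$, it implies
\begin{equation}
 R\le e^{\Sigma/2}-1.
\label{half}
\end{equation}
The bound $\Sigma\ge\Sigma_2(R)$ is optimal in this class. Indeed, the two-stroke cycle (\ref{extremal}) is symmetric about the middle of either stroke, and its current $w_1(X_1)-w_1(X_2)$ has the form $j(\gamma)-j(\gamma')$.

{\bf\em Comparison with the earlier bound.}
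The bound from \cite{timpanaro,fed} is $\Sigma\ge G(R)$, where $G(\sinh^2y)=2y\tanh y$. Eq.~\ref{two} says that $\Sigma_2(R)=2G(R/2)$. The ratio $G(R)/R=4y/\sinh2y$ is strictly decreasing, so
\begin{equation}
 \Sigma_2(R)>G(R)\quad\text{for all }R>0 .
\end{equation}
Both sides behave as $2R$ for small $R$. For large $R$, $\Sigma_2\sim2\ln R$ while $G\sim\ln R$. The function $G$ remains optimal for arbitrary antisymmetric functionals of arbitrary processes \cite{fed}. The gain here comes from the Markov property at the midpoint and the additivity of currents across it.

\subsection{Application to heat engines}

{\bf\em Sharp Carnot inequality.}
Let an $N$-stroke engine operate between temperatures $T_a>T_b$. Per cycle, it absorbs a mean heat $Q_h$ from the hot reservoir and delivers a mean work $W>0$ with precision $R$. With $\eta_C=1-T_b/T_a$, the energy and entropy balances give $T_b\Sigma=\eta_CQ_h-W$. Arguing as in the steady-state case \cite{ps18}, we obtain from (\ref{main})
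\begin{equation}
 \eta=\frac{W}{Q_h}\ \le\ \frac{\eta_C}{1+T_b\Sigma_N(R)/W}
 \ \le\ \eta_C\left[1+\frac{2\pi^2NR\,T_b}{(N+4)^2(N+R)\,W}\right]^{-1}.
\label{carnot}
\end{equation}
The last step uses (\ref{explicit}) below.

For no $N$ can $\Sigma_N$ in (\ref{carnot}) be replaced by a larger continuous function. To see this, take the cycle (\ref{extremal}) with the rates $\rho_k(y)$. Write $w_k=v_k-v_{k+1}$, which is possible since $\sum_kw_k\equiv0$, and set
\[
 U_k=\eta_C\Lambda v_k-T_b\ln\rho_k .
\]
Let a jump $x\to y$ in stroke $k$ draw the heat $q_a=\Lambda[v_k(y)-v_k(x)]$ from the hot reservoir, and $q_b=U_k(y)-U_k(x)-q_a$ from the cold one. Local detailed balance holds, because
\[
 -\frac{q_a}{T_a}-\frac{q_b}{T_b}=\ln\frac{\rho_k(y)}{\rho_k(x)}.
\]
The entropy production does not depend on $\Lambda$. The work at a switch is $U_k-U_{k+1}=\eta_C\Lambda w_k+O(1)$. As $\Lambda\to\infty$, the mean work becomes positive and its precision tends to that of the current in (\ref{extremal}).

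{\bf\em Sharp Massieu-Planck inequality.}
The cycle in \cite{hqt} alternates between $\rho_1\propto e^{-U_1/T_a}\mathbb{P}$ and $\rho_2\propto e^{-U_2/T_b}\mathbb{P}$, where $\mathbb{P}$ is a reference measure. Put $\overline{U}_i=\rho_i(U_i)$, $\overline{\mathcal{W}}_{12}=\rho_1(U_2-U_1)$ and $\overline{\mathcal{W}}_{21}=\rho_2(U_1-U_2)$. The work output per cycle has mean $W=-\overline{\mathcal{W}}_{12}-\overline{\mathcal{W}}_{21}$; let $V$ be its variance. Writing out $\Sigma=d^2(\rho_1,\rho_2)$, we have
\begin{equation}
 \big(\overline{U}_1-\overline{U}_2\big)\left(\frac1{T_b}-\frac1{T_a}\right)
 +\frac{\overline{\mathcal{W}}_{12}}{T_b}+\frac{\overline{\mathcal{W}}_{21}}{T_a}
 \ \ge\ 4s\artanh s,\qquad s=\frac{|W|}{\sqrt{W^2+2V}}.
\label{MP}
\end{equation}
The inequality of \cite{hqt} has zero on the right. This special case of (\ref{main}), with two measures and independent samples, also follows from known bounds on symmetric divergences \cite{nishiyama}. Eq.~\ref{main} carries it to incomplete relaxation and to all $N$.

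Equality in (\ref{MP}) occurs for all $W,V>0$ and $T_a>T_b$. Take $\Omega=\{0,1\}$, $\mathbb{P}(1)/\mathbb{P}(0)=e^{\lambda}$, and
\begin{equation}
 U_1(x)=T_a(\lambda-2\artanh s)\,x,\qquad U_2(x)=T_b(\lambda+2\artanh s)\,x .
\label{otto}
\end{equation}
Then $\rho_1(1)=\rho_2(0)=(1+s)/2$, so $d^2=4s\artanh s$. With $\varepsilon=U_1(1)-U_2(1)$, one finds $W=s\varepsilon$ and $V=(1-s^2)\varepsilon^2/2$. The choice of $\lambda$ gives $\varepsilon$ any desired value.

{\bf\em The heat divergence.}
The heat divergence of \cite{hqt} is a sum of two terms $\E[\mathcal{W}]+T\ln\E[e^{-\mathcal{W}/T}]$, one for the work $\mathcal{W}$ done at each switch. In (\ref{otto}), keep $W$ fixed and let $s\to1$. Both works stay bounded and become deterministic, so the heat divergence tends to zero while $R\to\infty$. It therefore has no positive lower bound that increases with precision. Of the two divergences, only the entropy divergence measures the cost of precision.

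\section{The least cyclic divergence}
\label{sec:4}

Throughout this section we write
\begin{equation}
 D(p)=\sum_ke(p_{k-1},p_k),\qquad e(x,y)=x\ln\frac{x}{y}-x+y\ge0 .
\end{equation}
The cost $e(x,y)$ of a step increases when either argument moves away from the other.

\subsection{Many strokes and the constant \mbox{\boldmath$2\pi^2$}}

We prove that for every positive vector $p$,
\begin{equation}
 D(p)\ge c\,\delta(p),\qquad c=\frac{2\pi^2}{(N+4)^2}.
\label{linear}
\end{equation}
It follows that $\Phi_N(r)\ge cr$, and so (\ref{main}) yields
\begin{equation}
 \Sigma\ \ge\ \Sigma_N(R)\ \ge\ \frac{2\pi^2}{(N+4)^2}\,\frac{NR}{N+R}.
\label{explicit}
\end{equation}

{\bf\em A comparison function.}
Constant vectors are trivial, so let $m<M$ be the least and greatest entries of $p$. Put $\Delta=(\sqrt M-\sqrt m)^2$ and
\[
 K(x)=M+m-x-\frac{Mm}{x}=\frac{(M-x)(x-m)}{x}.
\]
On $[m,M]$, $K$ rises from $0$ to $\Delta$ and then falls to $0$. By homogeneity we may scale $p$ so that $c\Delta=2$. The function $b(y)=\sqrt{cK(y^2)/2}$ on $I=[\sqrt m,\sqrt M]$ is then unimodal with maximum $1$.

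With $S=\sum_kp_k^{-1}$, we have
\[
 \sum_kK(p_k)=N(M+m)-\delta(p)-\Big(\frac{N^2}{S}+MmS\Big)\le N\Delta-\delta(p).
\]
Also $\int_m^Mx^{-1}\sqrt{(M-x)(x-m)}\,\rd x=\pi\Delta/2$. In terms of $b$, these two facts are
\begin{equation}
 \sum_k2b(\sqrt{p_k})^2\le2N-c\,\delta(p),\qquad
 8\int_Ib\,\rd y=\pi\sqrt{2c}\,\Delta=2N+8 .
\end{equation}
Hence (\ref{linear}) will follow from
\begin{equation}
 D(p)+\sum_k2b(\sqrt{p_k})^2\ \ge\ 8\int_Ib\,\rd y-8 .
\label{goal}
\end{equation}

{\bf\em A single step.}
For any constant $a\in[0,1]$, we show that
\begin{subequations}
\label{step}
\begin{align}
 e(u^2,v^2)+2a^2&\ge\int_v^u\Big(4a+\frac{2a^2}{3y+1}\Big)\rd y,
   && 0<v<u, \label{down}\\
 e(u^2,v^2)+2a^2&\ge\int_u^v\Big(4a-\frac{2a^2}{3y-2}\Big)\rd y,
   && 1\le u<v. \label{up}
\end{align}
\end{subequations}
Put $\ell=|u-v|$. Differentiation in $v$ verifies the identity
\begin{equation}
 e(u^2,v^2)=\int_u^v\Big[4(y-u)-\frac{2(y-u)^2}{y}\Big]\rd y .
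\label{eint}
\end{equation}
Between $u$ and $v$, the functions $(y-u)^2$ and $1/y$ are monotone in the same direction if $v<u$, and in opposite directions if $v>u$. In both cases Chebyshev's integral inequality gives $e(u^2,v^2)\ge2\ell^2+\frac23\ell^2\ln(u/v)$. Therefore
\begin{equation}
 e(u^2,v^2)+2a^2-4a\ell\ \ge\
 2\int_{\min(u,v)}^{\max(u,v)}\Big[\frac{(\ell-a)^2}{\ell}\pm\frac{\ell^2}{3y}\Big]\rd y,
\label{bracket}
\end{equation}
with the upper sign for $v<u$. We bound the bracket by means of $x_1^2/y_1+x_2^2/y_2\ge(x_1+x_2)^2/(y_1+y_2)$, valid for $y_1,y_2>0$.

Let $v<u$. If $\ell\ge a$, the bracket is at least $a^2/(3y)$. If $\ell<a\le1$, it is at least $a^2/(3y+\ell)$. Both are at least $a^2/(3y+1)$, which proves (\ref{down}).

Let $v>u\ge1$. For $y\ge u+2$, the integrand in (\ref{eint}) is at least $2(y-u)\ge4$, and so it dominates the integrand in (\ref{up}). It is thus enough to treat $\ell\le2$. Then $3y-\ell\ge3y-2>0$, and
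\[
 \frac{\ell^2}{3y}\le\frac{(\ell-a)^2}{\ell}+\frac{a^2}{3y-\ell}.
\]
The bracket is therefore at least $-a^2/(3y-2)$, which proves (\ref{up}).

{\bf\em Summation around the cycle.}
Split the cycle into an arc from a least entry to a greatest one, and the arc that returns. On the first arc, retain only the successive strict record highs $m=x_0<\dots<x_\omega=M$. The step that arrives at $x_i$ starts at or below $x_{i-1}$, so it costs at least $e(x_{i-1},x_i)$. On the second arc, retain the record lows in the same way. The square roots of the records give two partitions of $I$.

On each interval of these partitions, apply (\ref{step}) with $a$ equal to the maximum of $b$ on that interval. On the rising arc, use only the part of the interval with $y\ge1$; shortening a step lowers its cost. Both integrands in (\ref{step}) are nondecreasing in $a\in[0,1]$, so $a$ may then be replaced by $b(y)$ under the integrals.

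In each partition, one interval containing the peak of $b$ has $a=1$. Every other interval attains its maximum at the endpoint nearer the peak, and these endpoints are distinct interior points of the arc. The terms $2a^2$ of both arcs therefore add up to at most $\sum_k2b(\sqrt{p_k})^2+4$. We obtain
\[
 D(p)+\sum_k2b(\sqrt{p_k})^2+4\ \ge
 \int_I\Big(4b+\frac{2b^2}{3y+1}\Big)\rd y
 +\int_{I\cap[1,\infty)}\Big(4b-\frac{2b^2}{3y-2}\Big)\rd y .
\]
At each $y$, the amount by which the combined integrand falls short of $8b$ is greatest for $b=1$. The total shortfall is thus at most
\[
 \int_0^1\Big(4-\frac{2}{3y+1}\Big)\rd y
 +\int_1^\infty\Big(\frac{2}{3y-2}-\frac{2}{3y+1}\Big)\rd y
 =\Big(4-\frac23\ln4\Big)+\frac23\ln4=4 .
\]
This proves (\ref{goal}), and hence (\ref{linear}).

{\bf\em Optimality of the constant.}
Fix $0<\epsilon<1$ and take $p_k=N^{-1}[1+\epsilon\cos(2\pi k/N)]$. As $N\to\infty$, Riemann sums give $\delta(p)\to1-\sqrt{1-\epsilon^2}$ and
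\[
 N^2D(p)\to\pi\int_0^{2\pi}\frac{\epsilon^2\sin^2\vartheta}{1+\epsilon\cos\vartheta}\,\rd\vartheta
 =2\pi^2\Big(1-\sqrt{1-\epsilon^2}\Big).
\]
By convexity, $\Phi_N(r)/r\le D(p)/\delta(p)$ for $0<r\le\delta(p)$. Since $\epsilon$ can be taken close to $1$, this and (\ref{linear}) show that, for every constant $C$,
\begin{equation}
 \Sigma_N(R)\sim\frac{2\pi^2R}{N(N+R)}\qquad
 \text{as }N\to\infty,\text{ uniformly for }0<R\le CN .
\label{largeN}
\end{equation}

\subsection{High precision and iterated logarithms}

Let $\ln_j$ and $\exp_j$ denote the $j$-fold iterates of $\ln$ and $\exp$. We prove that for fixed $N$,
\begin{equation}
 \Sigma_N(R)\sim N\ln_{N-1}R\qquad\text{as }R\to\infty .
\label{tower}
\end{equation}
For $N=2$ this follows from (\ref{two}), so let $N\ge3$. Since $1/(1-r)=1+R/N$, we must show that $\Phi_N(r)\sim\ln_{N-1}[1/(1-r)]$ as $r\to1$.

{\bf\em Upper bound.}
Let $\lambda=\ln_{N-1}[N^2/(1-r)]$, which is positive for $r$ near $1$. Put $q_1=1$, $q_2=e^{-\lambda}$, and $q_{k+1}=e^{-1/q_k}$ for $2\le k<N$. In $D(q)$, the term $q_1\ln(q_1/q_2)$ equals $\lambda$, the next $N-2$ terms are each at most $1$, and the last is negative. Normalization does not increase $D$, and $p=q/\sum_kq_k$ satisfies $1-\delta(p)\le N^2q_N=1-r$. Hence
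\begin{equation}
 \Phi_N(r)\le\ln_{N-1}\frac{N^2}{1-r}+N-2 .
\label{towerup}
\end{equation}

{\bf\em Lower bound.}
Let $p$ be a positive probability vector and $D=D(p)$. From $e(p_{k-1},p_k)\le D$,
\begin{equation}
 \ln\frac1{p_k}\le\ln\frac1{p_{k-1}}+1+\frac{D}{p_{k-1}}\le\frac{1+D}{p_{k-1}}.
\label{recursion}
\end{equation}
The numbers $y_k=2(1+D)/p_k$ thus obey $y_k\le2(1+D)e^{y_{k-1}/2}\le e^{y_{k-1}}$, since $2(1+D)\le y_{k-1}\le e^{y_{k-1}/2}$.

Rotate the indices so that $p_1$ is the largest entry, and let $p_*$ be the largest of the others. Every index lies at most $N-2$ steps after one of these two, so
\[
 \frac{1}{1-\delta(p)}\le\frac1{\min_kp_k}\le\exp_{N-2}\frac{2(1+D)}{p_*}.
\]
Moreover, $\ln(1/p_*)\le D+2+\ln N$. This is clear if $p_*\ge1/[N(1+D)]$. Otherwise $p_1>D/(1+D)$, and it follows from the first inequality in (\ref{recursion}) for $k=2$, with $p_1\ge1/N$ and $p_*\ge p_2$. Consequently,
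\begin{equation}
 \frac1{1-\delta(p)}\le\exp_{N-1}\Big(D+2+\ln\big[2N(1+D)\big]\Big).
\label{towerlow}
\end{equation}
In any mixture admitted in (\ref{Phi}), the vectors with $1-\delta(p^i)\le\sqrt{1-r}$ have total weight at least $1-\sqrt{1-r}$, by Markov's inequality. By (\ref{towerlow}), they all satisfy
\[
 D(p^i)\ge(1-o(1))\ln_{N-1}\frac1{\sqrt{1-r}}=(1-o(1))\ln_{N-1}\frac1{1-r},
\]
uniformly as $r\to1$; the equality uses $N\ge3$. With (\ref{towerup}), this proves (\ref{tower}).

The greatest precision that an $N$-stroke cycle can reach at a large cost $\Sigma$ is therefore $\exp_{N-1}\big[(1+o(1))\Sigma/N\big]$. It is exponential for two strokes and doubly exponential for three.

\subsection{Two mathematical remarks}

{\bf\em The continuum limit.}
Putting $p_k=u(k/N)^2$ in (\ref{linear}), for a smooth positive function $u$ of period one, and letting $N\to\infty$ gives
\[
 \int_0^1(u')^2\,\rd y\ \ge\ \pi^2\left[\int_0^1u^2\,\rd y-\Big(\int_0^1u^{-2}\,\rd y\Big)^{-1}\right].
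\]
This is a known sharp inequality on the circle \cite{ehl}. Eq.~\ref{linear} is a discrete and directed counterpart, in which relative entropy replaces the squared gradient.

{\bf\em Linear response does not give the optimum.}
For vectors tending to the uniform one, a second-order expansion shows that the least limiting value of $D/\delta$ is $2\sin^2(\pi/N)$. For $N=3$ this is $3/2$. However, $p=(4,3,1)$ has $D=\ln(64/3)$ and $\delta=44/19$, so $D/\delta<4/3$. The best three-stroke cycles thus change some probabilities by finite factors, even when $R$ is small.

\section{Discussion}
\label{sec:5}

The view taken in \cite{hqt}, that a thermodynamic inequality expresses a divergence between probability measures, extends beyond complete relaxation. On the space of half-paths, every stroke is a conditional expectation, and a finite-time cycle is a closed sequence of $N$ measures. Their cyclic divergence is the entropy production, and the mass of their harmonic mean limits the precision of all currents. The optimal trade-off then reduces to a comparison of two functions of $N$ positive numbers.

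This places the known violations of uncertainty relations on a common scale. Time-symmetric driving is the case $N=2$. The cheap and precise machines of \cite{bs16,dhx} need $N\to\infty$, and (\ref{largeN}) shows that at fixed precision the cost can fall as $2\pi^2R/N^2$ and no faster. The same power of $N$ was found numerically for the randomly switched clock in \cite{bs16}. For $R\gg N\gg1$, the bound (\ref{explicit}) is close to $2\pi^2/N$. This has the form $\mathcal{L}^2/(2N)$ of the least dissipation of a step process with thermodynamic length $\mathcal{L}$ \cite{nulton}, with $\mathcal{L}=2\pi$, although no path and no slow driving have been prescribed.

The results assume a periodic steady state, deterministic switching times, and variables that are even under time reversal. The cost of generating the protocol is not counted. For $N\ge3$ we have no closed form for $\Phi_N$, and the shift $4$ in (\ref{explicit}) is not claimed to be optimal. The engines that show (\ref{carnot}) to be sharp for $N\ge3$ use transitions coupled to both reservoirs. Whether a stronger bound holds for engines that touch one reservoir at a time is left open, except for $N=2$, where (\ref{otto}) shows that it does not.

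\end{document}
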